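\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{The memory cost of on-line change-point detection\\ in high-dimensional covariance structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how quickly a break in the precision matrix of a $p$-dimensional stream can be detected with $m$ bits of memory. If some entry changes by $\Delta$, the minimax delay is
\[
\frac1{\Delta^2}\Big(1+\frac{p^2}{m+\Delta^4m^2}\Big)
\]
up to logarithmic factors, with the matrices before and after the break both unknown. Thus the unconstrained delay $\Delta^{-2}$ costs $\min\{p^2,p/\Delta^2\}$ bits, and memory linear in the dimension gives the delay $\min\{\Delta^{-6},p/\Delta^2\}$. The lower bound also gives the one-pass memory--sample trade-off for detecting a correlated pair, for every correlation strength and every set of candidate pairs. This answers, for one pass, a question of Dagan and Shamir.
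\end{abstract}

\section{Introduction}

Monitoring the dependence between many variables is a standard task in neuroimaging, finance and network surveillance. Avanesov and Buzun \cite{AB} proposed a moving-window test for a break in a high-dimensional precision matrix and stressed that it can run on-line. Other on-line procedures for covariance structure followed \cite{KMA,LL,BCLQ}.

An on-line procedure cannot look back at the data, so it works with whatever it has stored. For changes in the mean, storage has become an explicit design criterion \cite{CWS}. For covariance structure the issue is more serious. Running sums occupy $p^2$ numbers, and a window long enough to reveal a change of size $\Delta$ occupies about $p/\Delta^2$. Sketches of the covariance matrix take less space at a cost in accuracy \cite{Pagh,Dai}. We ask what delay is possible with a given amount of memory.

The closest work is that of Dagan and Shamir \cite{DS}, which builds on \cite{Sh,BGMNW}. They showed that detecting one pair of coordinates with correlation $\rho$ takes about $p^2/(\rho^2m)$ observations, provided $\rho$ is very small. Their main theorems require $\rho\lesssim p^{-3}$ for Gaussian vectors and $\rho\lesssim p^{-6}$ for sign vectors, and an appendix relaxes the latter condition somewhat. They observed that the bound fails for $\rho\gg p^{-1/2}$, since one can then store the sample. They left the characterization of the other regimes open.

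Recent memory lower bounds treat planted blocks and sparse principal components \cite{GHPS}, non-Gaussian component analysis \cite{NGCA} and noisy parities \cite{GKLR,LPN1,LPN2}. To our knowledge none of them determines the trade-off for a correlated pair.

The contribution of this paper consists of
\begin{itemize}
\item a lower bound on the delay of every procedure with $m$ bits of memory;
\item a procedure that attains it up to logarithmic factors without knowing either precision matrix;
\item a characterization, for every set of candidate pairs, of the number of observations needed to detect a correlated pair in one pass.
\end{itemize}

The setup is as follows. Let $X_1,\dots,X_N\in\R^p$, $p\ge2$, be independent and centered. Write $\|\cdot\|_\infty$ for the largest absolute entry. We test
\[
\mathbb H_0:\ \mathrm{Var}[X_t]^{-1}\text{ does not depend on }t
\]
against
\[
\mathbb H_1:\ \mathrm{Var}[X_t]^{-1}=\Theta_1\ (t\le\tau),\quad \mathrm{Var}[X_t]^{-1}=\Theta_2\ (t>\tau),\quad \|\Theta_1-\Theta_2\|_\infty\ge\Delta .
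\]
An \emph{$m$-bit procedure} has states $M_t\in\{0,1\}^m$ given by
\[
M_0=f_0(\omega),\qquad M_t=f_t(M_{t-1},X_t,\omega),
\]
where the maps $f_t$ are measurable and $\omega$ is a random element independent of the data. It sees the whole current observation, and its computation is unrestricted. The alarm time $T$ is the first visit to a designated absorbing state. Throughout, $0<\Delta\le1/2$, the level is $0<\alpha\le1/4$, and
\[
L:=\log\frac{pN}{\alpha},\qquad \Psi:=\frac1{\Delta^2}\Big(1+\frac{p^2}{m+\Delta^4m^2}\Big).
\]

Section \ref{sec:app} describes the procedure and Section \ref{sec:up} bounds its delay. Section \ref{sec:low} states the lower bounds, which are the main results. Appendices \ref{A} and \ref{B} prove the theorems, using the tools developed in Appendices \ref{C}--\ref{E}. Appendix \ref{F} lists the standard facts we use.

\section{Proposed approach}\label{sec:app}

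Time is cut into \emph{sweeps} of equal length. Each sweep produces a vector $\hat z$, indexed by the entries $e=(i,j)$ with $i\le j$, which describes the current covariance matrix. This vector is too long to keep, so only a random linear sketch of it is stored. The alarm is raised when the sketch differs from that of the first sweep.

The constants $B$, $C_0$ and $C_1$ are specified in Assumption \ref{ass} and Appendix \ref{A}. Let $\eps$ and $b$ be the largest integer powers of two with
\[
\eps\le\Delta/B^2,\qquad b\le\min\{p^2,\ m/(C_1L^2)\}.
\]
Let $n_0$ and $n(x)$ be the smallest powers of two with
\[
n_0\ge10^4C_0^2L/\eps^2,\qquad n(x)\ge n_0(1+x/b).
\]
Each coordinate is clipped to $[-2B\sqrt L,2B\sqrt L]$ and rounded to $\lceil\log_2N\rceil$ binary places. We write $\hat\Sigma$ for the average of the resulting matrices $X_tX_t^T$ over a window.

\subsection{Two kinds of sweep}

A \emph{counting sweep} reads $n(p^2)$ observations and sets $\hat z=\hat\Sigma$.

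A \emph{storing sweep} is available when $b\ge2n_0$. Split the coordinates into $\lceil 2n_0p/b\rceil$ groups of size at most $b/(2n_0)$. For every unordered pair of groups, including a group paired with itself, do the following.
\begin{enumerate}
\item Store the next $n_0$ observations on the coordinates of the two groups. Add to a list of \emph{candidates} every entry $e$ between the groups with $|\hat\Sigma_e|\ge\eps/8$. Then discard the observations.
\item If the list has at least $b$ elements, or this is the last pair of groups, estimate each listed entry from the next $n(n_0p)$ observations. Set $\hat z_e=\psi(\hat\Sigma_e)$, where $\psi(x)=\mathrm{sign}(x)(|x|-\eps/4)_+$, and empty the list.
\end{enumerate}
Entries that are never listed have $\hat z_e=0$. The sweep is padded to the length $\lceil3n_0(1+2n_0p/b)^2\rceil$. It is abandoned, with $\hat z=0$, if it would exceed this length or if the list would exceed $2b$ elements.

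We use the shorter of the available kinds and denote its length by $n_*$.

\subsection{Definition of the test statistic}

We use the count sketch of \cite{CCF}, which was applied to covariance matrices in \cite{Pagh}. Let $r=\lceil512L\rceil$. For $l\le r$ draw a map $g_l$ from entries to $\{1,\dots,b\}$ with pairwise independent uniform values, and a map $s_l$ from entries to $\{-1,1\}$ with four-wise independent uniform values. All $2r$ maps are independent. Sweep number $k$, with vector $\hat z^{(k)}$, computes
\[
K^{(k)}_l(a)=\sum_{e:\,g_l(e)=a}s_l(e)\hat z^{(k)}_e,\qquad l\le r,\ a\le b .
\]
By linearity these sums can be accumulated as the sweep proceeds. Only the first sketch and the current one are kept. The statistic is
\[
A(k)=\max_e\ \#\Big\{l\le r:\ \big|K^{(k)}_l(g_l(e))-K^{(1)}_l(g_l(e))\big|\ge\eps/8\Big\}.
\]
The alarm is raised at the end of the first sweep with $A(k)>r/8$. The change-point is then localized in $[T-2n_*,T)$.

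\begin{remark}
An entry close to the screening threshold may be listed in one sweep and missed in the next. The function $\psi$ vanishes at such entries, so this does not cause false alarms. This is why the pre-change matrix need be neither known nor stored.
\end{remark}

\section{Validity and sensitivity result}\label{sec:up}

We use the sub-Gaussian condition of \cite{AB} and express sparsity by a bound on row sums.

\begin{assumption}\label{ass}
For a constant $B\ge2$ and every $t$,
\[
\sup_{\|a\|_2\le1}\E\exp\big((a^TX_t)^2/B^2\big)\le2,\qquad \max_i\sum_j\big|(\mathrm{Var}[X_t]^{-1})_{ij}\big|\le B .
\]
\end{assumption}

\begin{definition}\label{def}
Let $1\le D\le N/2$ be an integer. A procedure has \emph{delay} $D$ if, for all laws satisfying Assumption \ref{ass},
\begin{enumerate}
\item $\PP(T\le N)\le\alpha$ under $\mathbb H_0$;
\item $\PP(\tau<T\le\tau+D)\ge1-\alpha$ under $\mathbb H_1$, whenever $D\le\tau\le N-D$.
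\end{enumerate}
\end{definition}

\begin{theorem}\label{up}
There is a constant $C$ depending only on $B$ with the following property. If $m\ge CL^2$ and $CL^7\Psi\le D\le N/2$, then the procedure of Section \ref{sec:app} uses at most $m$ bits and has delay $D$.
\end{theorem}

\paragraph{Result discussion}
The observations need not be identically distributed on either side of the break. The memory may be far smaller than $p$, and so too small to hold the pre-change graph. The bound on memory includes the random seeds.

\section{Optimality results}\label{sec:low}

In this section $c$ and $C$ are positive absolute constants.

\begin{theorem}\label{low}
Let $m\ge1$. If an $m$-bit procedure has delay $D$, then
\[
D\ge c\,L^{-11}\,\Psi .
\]
This holds even if $\Theta_1=I$ and $\tau=D$ are known. If $\Delta\le1/(200L)$ and the requirements of Definition \ref{def} are imposed only on Gaussian laws, then $D\ge cL^{-17}\Psi$.
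\end{theorem}

Theorem \ref{low} comes from a result on correlated pairs. Let $0<\rho\le1$ and let $P_0$ be uniform on $\{-1,1\}^p$. For a pair $e=\{i,j\}$ of distinct coordinates, let $P_e$ have density $1+\rho x_ix_j$ with respect to $P_0$. An \emph{$m$-bit test} runs an $m$-bit procedure on $n$ i.i.d.\ observations and decides from $(M_n,\omega)$.

\begin{definition}\label{adm}
A set of pairs is \emph{admissible} if it has at most $m$ elements, or if all its pairs lie within one set of at most $\rho^2m$ coordinates. For a nonempty set $\mathcal E$ of pairs, $\chi(\mathcal E)$ is the least total of nonnegative weights on admissible sets such that every $e\in\mathcal E$ is covered by weight at least $1$.
\end{definition}

Up to logarithms, an admissible set can be examined with $m$ bits and $\rho^{-2}$ observations. For the first kind one keeps a counter per pair, and for the second kind one stores the data. The next theorem says that no test does substantially better than combining these two methods.

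\begin{theorem}\label{graph}
If an $m$-bit test distinguishes $P_0$ from every $P_e$, $e\in\mathcal E$, with both error probabilities at most $1/4$, then
\[
n\ge\frac{c}{\log^{11}(40np)}\cdot\frac{\chi(\mathcal E)}{\rho^2}.
\]
Conversely, such a test exists with $C\chi(\mathcal E)\rho^{-2}\log p$ observations and $Cm\log(p/\rho)$ bits.
\end{theorem}

\paragraph{Optimality results discussion}
We ignore logarithmic factors in this paragraph. Put $m^*=\min\{p^2,p/\Delta^2\}$. Theorems \ref{up} and \ref{low} give three regimes.
\begin{center}
\begin{tabular}{lll}
memory & minimax delay & attained by\\ \hline
$m\le\min\{\Delta^{-4},m^*\}$ & $p^2/(\Delta^2m)$ & counting\\
$\Delta^{-4}\le m\le m^*$ & $p^2/(\Delta^6m^2)$ & storing\\
$m\ge m^*$ & $1/\Delta^2$ & the shorter of the two
\end{tabular}
\end{center}
So any procedure with the statistically optimal delay must be as large as the smaller of a full window and a full matrix. With $m=p$, the smallest break detectable within $D\le p^{3/2}$ observations has size $D^{-1/6}$ rather than $D^{-1/2}$. The one-pass trade-off $nm\asymp p^2/\rho^2$ of \cite{DS} holds for all $m\le p^2$ exactly when $\rho\lesssim p^{-1/2}$. The lower bounds also apply to one-pass graph selection and entrywise estimation, since either yields a test.

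We do not optimize the powers of $L$ or the dependence on $B$. Unlike \cite{DS}, we treat a single pass, as the on-line problem requires. For $\Delta>1/(200L)$ the least favourable laws in our proof are not Gaussian.

\paragraph{Proof discussion}
The main difficulty is the term $\Delta^4m^2$. A state holding one observation of $m$ coordinates carries a little information about $m^2$ pairs. A bound that adds up such information over time is too weak, and one must show that the information is lost before it accumulates. The proof has three steps.
\begin{enumerate}
\item On every dyadic time interval we consider the likelihood ratio of the transition between the two end states, and discard paths on which it exceeds $1+1/\log_2n$. What remains is bounded by the conditional mean of a martingale (Appendix \ref{C}).
\item An $m$-bit message can make these conditional means large only on a few separate pairs and within a small set of coordinates. We prove this by applying the chain rule for entropy in two opposite orders of the coordinates (Appendix \ref{D}).
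\item Intervals much shorter than $\rho^{-2}$ are almost never discarded. Hence, up to logarithms, only $\rho^2n$ admissible sets are examined in all.
\end{enumerate}
Discarding paths on which too much has been learned is an idea of Raz \cite{Raz}. Conditional independence of blocks given the states is standard in communication complexity. The use of Pinsker's inequality in step 2 resembles the proof of Chang's inequality in \cite{IMR}. To our knowledge the dyadic truncation and the two-order argument are new.

\appendix

\section{Proof of validity and sensitivity result}\label{A}

\begin{proof}[Proof of Theorem \ref{up}]
Constants in this proof depend only on $B$.

\emph{Memory.} Since $\Delta^{-2}\le N$, every stored number is a binary fraction with $O(L)$ digits. There are $2rb$ sketch counters, at most $b$ stored coordinates, at most $2b$ candidates with their running sums, and $2r$ seeds of $O(L)$ bits. The total is $O(bL^2)$ bits. We fix $C_1$ so that this is at most $m$.

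\emph{Length of a sweep.} A counting sweep has length at most $2n_0(1+p^2/b)$. If storing is unavailable, then $1/b\le2n_0^2/b^2$. Hence in all cases
\[
n_*\le Cn_0\Big(1+p^2\min\Big\{\frac1b,\frac{n_0^2}{b^2}\Big\}\Big).
\]
Here $n_0\le CL/\Delta^2$, and either $b>p^2/2$ or $b\ge m/(2C_1L^2)$. Therefore $n_*\le CL^7\Psi$, and we may assume $D\ge2n_*$.

\emph{A good event.} By Assumption \ref{ass}, some coordinate is clipped with probability at most $2pNe^{-4L}\le\alpha/4$. Rounding changes each product by at most $C\sqrt L/N$. Apply Bernstein's inequality to at most $p^2N^2$ entries and windows. This gives a constant $C_0\ge B^2$ and an event $\mathcal T$ of probability at least $1-\alpha/2$ on which
\[
\|\hat\Sigma-\Sigma\|_\infty\le C_0\sqrt{L/n}
\]
for every window of length $n\ge L$ with constant covariance $\Sigma$. On $\mathcal T$, a window of length $n_0$ has error at most $\eps/100$. A window of length $n(x)$ has error at most $(\eps/100)(1+x/b)^{-1/2}$.

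\emph{Accuracy of a sweep.} Put $z(\Sigma)=\Sigma$ for counting sweeps, and $z(\Sigma)=\psi(\Sigma)$, applied entrywise, for storing sweeps. We claim that on $\mathcal T$ every sweep with constant covariance $\Sigma$ satisfies
\begin{equation}\label{acc}
\|\hat z-z(\Sigma)\|_\infty\le\eps/100,\qquad\|\hat z-z(\Sigma)\|_2\le\sqrt b\,\eps/100 .
\end{equation}
This is immediate for a counting sweep.

In a storing sweep every candidate has $|\Sigma_e|\ge\eps/16$. Every other entry has $|\Sigma_e|<\eps/4$, so that $\hat z_e=z(\Sigma)_e=0$. Assumption \ref{ass} gives $\|\Sigma\|_{\mathrm{op}}\le B^2$, so each row has at most $256B^4/\eps^2\le n_0$ candidates. Thus there are at most $n_0p$ candidates in all, and at most $b/2$ for one pair of groups. The list does not overflow, and the sweep needs at most
\[
n_0(1+2n_0p/b)^2+(1+n_0p/b)\,n(n_0p)\le3n_0(1+2n_0p/b)^2
\]
observations. It is therefore not abandoned. Since $\psi$ is $1$-Lipschitz, \eqref{acc} follows.

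\emph{No false alarm.} Fix data in $\mathcal T$. The vectors $u=\hat z^{(k)}-\hat z^{(1)}$ do not depend on the maps $g_l,s_l$. For an entry $e$ put
\[
Y_l=\sum_{f:\,g_l(f)=g_l(e)}s_l(f)u_f .
\]
If no break has occurred by the end of sweep $k$, then \eqref{acc} gives
\[
\E Y_l^2\le u_e^2+\|u\|_2^2/b\le2\eps^2/2500 .
\]
Hence $\PP(|Y_l|\ge\eps/8)\le1/16$. By Hoeffding's inequality, more than $r/8$ of these events occur with probability at most $e^{-r/128}\le e^{-4L}$.

\emph{Detection.} The identity $\Theta_1-\Theta_2=\Theta_1(\Sigma_2-\Sigma_1)\Theta_2$ gives $\|\Sigma_1-\Sigma_2\|_\infty\ge\Delta/B^2\ge\eps$. So $|z(\Sigma_1)_e-z(\Sigma_2)_e|\ge\eps/2$ for some $e$. The first sweep precedes the break, and some sweep $k$ lies within $(\tau,\tau+2n_*]$. For this sweep \eqref{acc} gives $|u_e|\ge\eps/4$.

Conditionally on $g_l$ we have $\E Y_l^2\ge u_e^2$ and, by four-wise independence, $\E Y_l^4\le3(\E Y_l^2)^2$. The Paley--Zygmund inequality yields $\PP(|Y_l|\ge\eps/8)\ge3/16$. Hence $A(k)>r/8$ except with probability $e^{-4L}$.

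The total probability of error is at most $\alpha/2+(p^2N+1)e^{-4L}\le\alpha$.
\end{proof}

\section{Proof of optimality results}\label{B}

For a probability distribution $\pi$ on pairs, let $\beta(\pi)$ be the largest $\pi$-mass of an admissible set. We also write $P_0$ and $P_e$ for the laws of whole samples. Both lower bounds follow from the next statement, which is proved in Appendix \ref{C}.

\begin{theorem}\label{core}
If an $m$-bit test on $n$ observations satisfies
\[
\sum_e\pi_eP_e(\mathrm{reject})-P_0(\mathrm{reject})\ge\frac14,
\]
then $\rho^2n\,\beta(\pi)\ge c\log^{-11}(40np)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{graph}]
By linear programming duality, $\chi(\mathcal E)$ is the maximum of $1/\beta(\pi)$ over distributions $\pi$ on $\mathcal E$. The lower bound follows from Theorem \ref{core}.

For the converse, draw $\lceil3\chi(\mathcal E)\rceil$ admissible sets independently, with probabilities proportional to the optimal weights. A given $e\in\mathcal E$ is missed with probability at most $\exp(-3)$. For each drawn set, compute the empirical correlations of its pairs from $\lceil C\rho^{-2}\log p\rceil$ fresh observations. This takes $O(m\log(p/\rho))$ bits, by counting or by storing. Reject if some correlation exceeds $\rho/2$. Since $\chi(\mathcal E)\le p^2$, Hoeffding's inequality and a union bound show that both errors are at most $1/4$.
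\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
Take $\rho=\Delta$. The covariance $\Sigma^e$ of $P_e$ is the identity with $\Delta$ added at $(i,j)$ and $(j,i)$. Its inverse has absolute row sums at most $1/(1-\Delta)\le2$ and an entry $-\Delta/(1-\Delta^2)$. For a unit vector $a$ we have $\E_0\exp((a^TX)^2/4)\le\sqrt2$. The density of $P_e$ is at most $3/2$, so the same expectation under $P_e$ is at most $1+\frac32(\sqrt2-1)<2$. Thus Assumption \ref{ass} holds.

Given a procedure with delay $D$, build a test on $n=D$ observations as follows. Feed the procedure $D$ vectors from $P_0$ generated by $\omega$, then the sample, and reject if the alarm has been raised. This test rejects with probability at most $1/4$ under $P_0$ and at least $3/4$ under each $P_e$. For the uniform distribution $\pi$ on all pairs,
\[
\beta(\pi)\le\min\Big\{1,\ \frac{4(m+\rho^4m^2)}{p^2}\Big\}.
\]
Since $\log(40Dp)\le2L$, Theorem \ref{core} gives $D\ge cL^{-11}\Psi$.

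The laws $\mathcal N(0,I)$ and $\mathcal N(0,\Sigma^e)$ also satisfy Assumption \ref{ass}, because $\|\Sigma^e\|_{\mathrm{op}}\le3/2$. For the Gaussian statement take $\rho=200L\Delta$ and pass every sign vector through the kernel of Lemma \ref{gauss}. This uses no memory. It lowers the rejection probability under $P_e$ by at most $4De^{-4L}\le1/4$, so Theorem \ref{core} still applies. Replacing $\Delta$ by $\rho$ in $\Psi$ costs a factor of at most $(200L)^6$.
\end{proof}

\section{Dyadic truncation}\label{C}

\begin{proof}[Proof of Theorem \ref{core}]
By averaging we may fix $\omega$. The test is then deterministic and rejects when $M_n$ lies in some set $\mathcal A$. Put $\lambda=\log(40np)$ and $\beta=\beta(\pi)$. Append ignored observations, at most doubling $n$, so that $n=2^J$ with $J\ge1$. After this, $\lambda\ge\log(20np)$ and $J\le2\lambda$. Put
\[
\delta=1/J,\qquad h=\delta/(3\rho),\qquad\xi^e_t=X_{ti}X_{tj}\quad\text{for }e=\{i,j\}.
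\]
All expectations are under $P_0$. In Steps 1--3 the pair $e$ is fixed and omitted from the notation.

\emph{Step 1: truncated likelihood ratios.} For an interval $I$ of times, let $\Lambda_I=\prod_{t\in I}(1+\rho\xi_t)$. We define \emph{bad} dyadic intervals by induction on length. For a dyadic $I=(t_0,t_1]$, let $G_I$ be the event that no proper dyadic subinterval of $I$ is bad, and set
\[
\ell_I=\E[\Lambda_I\one_{G_I}\mid M_{t_0},M_{t_1}].
\]
Call $I$ bad if $\ell_I>1+\delta$. All these objects are functions of $M_{t_0}$ and the observations in $I$.

We use the following independence property. Prescribing the states at the endpoints of consecutive intervals imposes a separate condition on the observations of each interval. So, given these states, the blocks of observations are independent, and each has its conditional law given its own two end states. Applied to the two halves of $I$, this gives $\ell_I\le(1+\delta)^2$. For a single time, $\ell_I\le1+\rho$. Thus
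\begin{equation}\label{four}
\ell_I\le4 .
\end{equation}

Any interval $(s,t]$ is partitioned by the maximal dyadic intervals $I_1,\dots,I_k$ that it contains. Let $\mathcal F_{s,t}$ be generated by the states at their endpoints, and put
\begin{align*}
Z_{s,t}&=\Lambda_{(s,t]}\,\one\{\text{no dyadic interval inside }(s,t]\text{ is bad}\},\\
W_{s,t}&=\prod_{l=1}^k\ell_{I_l}\one\{\ell_{I_l}\le1+\delta\}.
\end{align*}
For $t=s$ put $Z_{s,s}=W_{s,s}=1$ and $\mathcal F_{s,s}=\sigma(M_s)$. Every dyadic interval inside $(s,t]$ lies in one of the $I_l$, so $Z_{s,t}$ factors over them. The independence property gives
\begin{equation}\label{ZW}
\E[Z_{s,t}\mid\mathcal F_{s,t}]=W_{s,t}.
\end{equation}
If $(s,t]$ is an initial segment of a dyadic interval, then $k\le J$, and so $0\le W_{s,t}\le(1+\delta)^J\le3$.

\emph{Step 2: a martingale bound.} Let $I=(t_0,t_1]$ be dyadic. Discarding more paths only decreases these nonnegative variables, so
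\[
Z_{t_0,t}\le Z_{t_0,t-1}(1+\rho\xi_t)\quad(t_0<t<t_1),\qquad\Lambda_I\one_{G_I}\le Z_{t_0,t_1-1}(1+\rho\xi_{t_1}).
\]
Summing gives
\[
\Lambda_I\one_{G_I}\le1+\rho\sum_{t\in I}Z_{t_0,t-1}\xi_t .
\]
The variables $\xi_t$, $M_{t_0}$ and $M_{t_1}$ are determined by $\mathcal F_{t_0,t-1}$ and $X_t,\dots,X_{t_1}$, and these observations are independent of the past. By \eqref{ZW} we may therefore replace $Z$ by $W$ when we condition on the two end states:
\begin{equation}\label{mart}
\ell_I\le1+3\rho\,\E[S_I\mid M_{t_0},M_{t_1}],\qquad S_I:=\sum_{t\in I}\frac{W_{t_0,t-1}}{3}\,\xi_t .
\end{equation}
The weights in $S_I$ are predictable and lie in $[0,1]$. If $I$ is bad, then $\E[S_I\mid M_{t_0},M_{t_1}]>h$.

\emph{Step 3: change of measure.} If some interval is bad, consider the bad intervals with the smallest right endpoint, and let $I=(t_0,t_1]$ be the shortest of them. Then $G_I$ holds and no dyadic interval inside $(0,t_0]$ is bad. For a given $I$, the $P_e$-probability of this is at most
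\[
\E\big[Z_{0,t_0}\Lambda_I\one_{G_I}\one\{I\text{ bad}\}\big]=\E\big[W_{0,t_0}\,\ell_I\,\one\{I\text{ bad}\}\big]\le12\,P_0(I\text{ bad}),
\]
by the independence property and \eqref{four}. On the other hand, \eqref{mart} for the interval $(0,n]$ gives
\[
P_e(M_n\in\mathcal A,\text{ no interval is bad})\le P_0(M_n\in\mathcal A)+3\rho\,\E\big[\one\{M_n\in\mathcal A\}S^e_{(0,n]}\big].
\]
The summands of $S^e_{(0,n]}$ are orthogonal for different $(t,e)$. Since a single pair is admissible,
\[
\E\Big(\sum_e\pi_eS^e_{(0,n]}\Big)^2\le n\sum_e\pi_e^2\le n\beta .
\]
Let $\mathcal B_I$ be the random set of pairs for which $I$ is bad. Averaging over $e$, we obtain
\begin{equation}\label{adv}
\frac14\le3\sqrt{\rho^2n\beta}+12\sum_I\E\,\pi(\mathcal B_I).
\end{equation}

\emph{Step 4: short intervals.} Suppose $|I|\le h^2/(4\lambda)$. We have $\E\exp(\theta S^e_I)\le\exp(\theta^2|I|/2)$ for every $\theta$. By Jensen's inequality the same bound holds for the conditional mean of $S^e_I$. Hence
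\[
\E\,\pi(\mathcal B_I)\le\exp\big(-h^2/(2|I|)\big)\le e^{-2\lambda}.
\]

\emph{Step 5: long intervals.} For every other $I$, apply Lemma \ref{two} conditionally on $M_{t_0}$, with the message $M_{t_1}$. Except with probability $2e^{-2\lambda}$, each pair of $\mathcal B_I$ belongs to a set $F$ or lies within a set $V$, where
\[
|F|\le\frac{48|I|\lambda}{h^2}\,m,\qquad|V|\le\kappa\rho^2m,\qquad\kappa:=5400\lambda^2J^2 .
\]
The set $F$ is a union of at most $1+48|I|\lambda/h^2$ admissible sets.

The pairs within $V$ are covered by at most $25\kappa^2$ admissible sets. Indeed, if $\rho^2m<4$, there are at most $8\kappa^2$ such pairs. Otherwise split $V$ into at most $5\kappa$ groups of size at most $\rho^2m/2$ and take the unions of two groups. Thus
\[
\E\,\pi(\mathcal B_I)\le2e^{-2\lambda}+\big(1+48|I|\lambda/h^2+25\kappa^2\big)\beta .
\]

There are fewer than $2n$ dyadic intervals, and their lengths sum to $n(J+1)$. At most $8n\lambda/h^2=72\rho^2n\lambda J^2$ of them are long. So \eqref{adv} becomes
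\[
\frac14\le3\sqrt{\rho^2n\beta}+48ne^{-2\lambda}+C\lambda^{11}\rho^2n\beta .
\]
The middle term is below $1/50$, and the theorem follows.
\end{proof}

\section{Two-order lemma}\label{D}

\begin{lemma}\label{two}
Let $X_1,\dots,X_n$ be independent and uniform on $\{-1,1\}^p$. For each pair $e=\{i,j\}$ let $w^e_t\in[-1,1]$ be a function of $X_1,\dots,X_{t-1}$, and put
\[
S^e=\sum_{t=1}^nw^e_tX_{ti}X_{tj}.
\]
Let $M$ be a function of the sample with at most $2^m$ values, $m\ge1$. Let $h>0$ and $\lambda\ge\log(2np)$. With probability at least $1-2e^{-2\lambda}$ there are a set $F$ of pairs and a set $V$ of coordinates with
\[
|F|\le\frac{48\,nm\lambda}{h^2},\qquad|V|\le\frac{600\,m\lambda^2}{h^2},
\]
such that every pair with $\E[S^e\mid M]>h$ belongs to $F$ or is contained in $V$.
\end{lemma}

\begin{proof}
\emph{A typical event.} For a coordinate $i$ and a nonempty set $A$ of $a$ other coordinates, put
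\[
Y_t^{i,A}=\sum_{j\in A}w_t^{\{i,j\}}X_{tj},\qquad U^{i,A}=\sum_{t=1}^n(Y_t^{i,A})^2 .
\]
Given the past, $Y_t^{i,A}$ is a Rademacher sum of variance at most $a$. Iterating \eqref{rad} gives $\E\exp(U^{i,A}/(4a))\le2^{n/2}$. Hence
\[
\PP\big(U^{i,A}>a(2n+24a\lambda)\big)\le e^{-6a\lambda}.
\]
There are at most $p^{a+1}\le e^{2a\lambda}$ choices of $(i,A)$ with $|A|=a$. So the event $\mathcal U$ that $U^{i,A}\le a(2n+24a\lambda)$ for all $(i,A)$ fails with probability at most $2e^{-4\lambda}$.

Call a value $v$ of $M$ \emph{typical} if
\[
\PP(M=v)\ge2^{-m}e^{-2\lambda}\qquad\text{and}\qquad\PP(\mathcal U^c\mid M=v)\le1/n .
\]
By Markov's inequality, $M$ is typical except with probability $e^{-2\lambda}+2ne^{-4\lambda}\le2e^{-2\lambda}$. Fix a typical $v$ and let $Q=\PP(\,\cdot\mid M=v)$. Then
\[
\mathrm{KL}(Q\,\|\,\PP)=-\log\PP(M=v)\le3m\lambda .
\]
Since $U^{i,A}\le na^2$ always, we also have
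\begin{equation}\label{U}
\E_QU^{i,A}\le a(2n+25a\lambda)\qquad\text{for all }(i,A).
\end{equation}

\emph{The increasing order.} Reveal the signs $X_{ti}$ by increasing $t$, and for each $t$ by increasing $i$. Let $\mu_{ti}$ be the $Q$-mean of $X_{ti}$ given the signs revealed before it, and put $k_i=\sum_t\E_Q\mu_{ti}^2$. The chain rule and Pinsker's inequality give
\begin{equation}\label{budget}
\sum_ik_i\le2\,\mathrm{KL}(Q\,\|\,\PP)\le6m\lambda .
\end{equation}
Let $A_i=\{j<i:\E_QS^{\{i,j\}}>h\}$ and $a_i=|A_i|$. These sets are deterministic under $Q$. Suppose $a_i\ge1$. The variable $Y_t^{i,A_i}$ is known before $X_{ti}$ is revealed. By the Cauchy--Schwarz inequality and \eqref{U},
\[
ha_i\le\sum_t\E_Q\big[X_{ti}Y_t^{i,A_i}\big]=\sum_t\E_Q\big[\mu_{ti}Y_t^{i,A_i}\big]\le\sqrt{k_i\,a_i(2n+25a_i\lambda)} .
\]
Therefore, for every $i$,
\begin{equation}\label{key}
h^2a_i\le2nk_i+25\lambda k_ia_i .
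\end{equation}
Let $V^+=\{i:k_i>h^2/(50\lambda)\}$. By \eqref{budget}, $|V^+|\le300m\lambda^2/h^2$. For $i\notin V^+$ the last term of \eqref{key} is at most half of the left side, so $a_i\le4nk_i/h^2$. Summing over such $i$, we find that at most $24nm\lambda/h^2$ pairs with $\E_QS^e>h$ have their \emph{larger} element outside $V^+$.

\emph{The decreasing order.} Repeat the argument, still by increasing $t$, but by decreasing $i$ for each $t$. This gives a set $V^-$ with $|V^-|\le300m\lambda^2/h^2$, such that at most $24nm\lambda/h^2$ of the same pairs have their \emph{smaller} element outside $V^-$.

Let $F$ consist of the exceptional pairs of both orders. Every remaining pair with $\E_QS^e>h$ has both elements in $V=V^+\cup V^-$.
\end{proof}

\section{Reduction to Gaussian observations}\label{E}

Recall that $\Sigma^e$ is the identity with $\Delta$ added at $(i,j)$ and $(j,i)$.

\begin{lemma}\label{gauss}
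Let $L\ge1$ and $\rho=200L\Delta\le1$. There is a Markov kernel from $\{-1,1\}^p$ to $\R^p$ that maps $P_0$ to $\mathcal N(0,I)$ and maps every $P_e$ to a law within total variation distance $4e^{-4L}$ of $\mathcal N(0,\Sigma^e)$.
\end{lemma}

\begin{proof}
Norms and means refer to the standard normal density $\varphi$. Let $H_l$ be the orthonormal Hermite polynomials and let $R=4\sqrt L$. The recurrence $\sqrt{l+1}\,H_{l+1}=xH_l-\sqrt l\,H_{l-1}$ gives $|H_l|\le(R+1)^l$ on $[-R,R]$.

For $l\ge1$ let $\tilde H_l$ be $H_l\one_{[-R,R]}$ minus its mean. Then $|\tilde H_l|\le2(R+1)^l$ and $\|\tilde H_l\|_1\le\|\tilde H_l\|_2\le1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{herm}
\|H_l-\tilde H_l\|_1\le2\big\|H_l\one_{\{|x|>R\}}\big\|_1\le4e^{-4L}.
\end{equation}
Put $q=\Delta(R+1)^2\le\rho/8$, and for $l\ge1$ put
\[
u_l=\frac{\tilde H_l}{2(R+1)^l},\qquad\gamma_l=\frac{4q^l}{\rho}.
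\]
The $\gamma_l$ sum to less than $1$. Give the remaining mass to $l=0$, with $u_0=0$.

Given a sign vector $\sigma$, the kernel draws one index $l$ with probability $\gamma_l$. It then draws the coordinates $x_k$ independently, with densities $(1+\sigma_ku_l(x_k))\varphi(x_k)$. Under $P_0$ the output is standard normal. Under $P_e$ its density with respect to $\mathcal N(0,I)$ is
\[
1+\rho\sum_{l\ge1}\gamma_lu_l(x_i)u_l(x_j)=1+\sum_{l\ge1}\Delta^l\tilde H_l(x_i)\tilde H_l(x_j).
\]
By Mehler's formula, the density of $\mathcal N(0,\Sigma^e)$ is the same series with $H_l$ in place of $\tilde H_l$. By \eqref{herm}, the two densities differ in $L^1$ by at most $8e^{-4L}\sum_{l\ge1}\Delta^l\le8e^{-4L}$.
\end{proof}

\section{Known results}\label{F}

\paragraph{Concentration} (See \cite{Ver}.) Under Assumption \ref{ass} the products $X_{ti}X_{tj}$ are sub-exponential. By Bernstein's inequality, an average of $n$ independent such products deviates from its mean by more than $C_B(\sqrt{x/n}+x/n)$ with probability at most $2e^{-x}$. By Hoeffding's inequality, an average of $r$ independent indicators deviates from its mean by $x$ in a given direction with probability at most $e^{-2rx^2}$.

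A Rademacher sum $Y$ of variance at most $a$ satisfies $\E e^{\theta Y}\le e^{a\theta^2/2}$. Averaging over $\theta\sim\mathcal N(0,1/(2a))$ gives
\begin{equation}\label{rad}
\E\exp\big(Y^2/(4a)\big)\le\sqrt2 .
\end{equation}

\paragraph{Paley--Zygmund inequality} If $0<\E Y^4\le3(\E Y^2)^2<\infty$, then $\PP(Y^2\ge\E Y^2/4)\ge3/16$.

\paragraph{Pinsker's inequality} A random sign with mean $\mu$ has Kullback--Leibler divergence at least $\mu^2/2$ from a uniform sign.

\paragraph{Mehler's formula} A standard normal pair with correlation $\Delta\in(-1,1)$ has density $\sum_{l\ge0}\Delta^lH_l(x)H_l(y)$ with respect to an independent standard normal pair. The series converges in $L^2$.

\paragraph{Hashing} A uniformly random polynomial of degree less than $k$ over the field with $2^s$ elements has $k$-wise independent uniform values, and it is described by $ks$ bits.

\end{document}
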